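\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cond}{{\bf (C4)}}
\newcommand{\X}{{\bf X}}
\newcommand{\W}{{\bf W}}
\newcommand{\RR}{{\bf R}}
\newcommand{\B}{{\bf B}}
\newcommand{\I}{{\bf I}}
\newcommand{\x}{{\bf x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\one}{\mathds{1}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Convergence to the semicircle law]{Rate of convergence to the semicircle law:\\ a short proof by adding rows}
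\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Local semicircle law, Kolmogorov distance, moment conditions, minor process, method of characteristics}


\begin{abstract}
Let $\X$ be a real symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered and of unit variance. For identically distributed entries with $4+\delta$ moments, G\"otze, Naumov and Tikhomirov bounded the Kolmogorov distance between the spectral distribution of $n^{-1/2}\X$ and the semicircle law by $n^{-1}\log^{2+8/\delta}n$. We give a short self-contained proof of their theorem. It requires only four moments and yields the optimal order $n^{-1}\log n$, with an exponential tail. The matrix is built one row at a time while the spectral parameter moves along a straight line, and the error is controlled by a single supermartingale. The distribution of the entries is used only through the mean and the variance of a quadratic form.
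\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\X=[X_{jk}]_{j,k=1}^n$, $n\ge2$, be a real symmetric random matrix, and let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\W:=n^{-1/2}\X$. By the conditions $\Cond$ we mean that the variables $X_{jk}$, $1\le j\le k\le n$, are independent and
$$
\E X_{jk}=0,\qquad \E X_{jk}^2=1,\qquad \E X_{jk}^4\le\mu_4<\infty.
$$
Write $N_I$ for the number of eigenvalues in an interval $I$ and put $F_n(x):=n^{-1}N_{(-\infty,x]}$. By the semicircle law, which goes back to E.~Wigner~\cite{Wigner}, $F_n$ approaches the distribution function $G_{sc}$ with density
$$
g_{sc}(\lambda):=\frac1{2\pi}\sqrt{4-\lambda^2}\,\one[|\lambda|\le2].
$$
Our subject is the size of
$$
\Delta_n^*:=\sup_{x\in\R}|F_n(x)-G_{sc}(x)|.
$$

This distance is usually studied through the Stieltjes transforms
$$
m_n(z):=\int\frac{dF_n(\lambda)}{\lambda-z},\qquad s(z):=\int\frac{dG_{sc}(\lambda)}{\lambda-z},\qquad z=u+iv,\quad v>0.
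$$
The {\it local semicircle law} states that $m_n(z)-s(z)$ is of order $(nv)^{-1}$, up to small corrections, as long as $v\gg n^{-1}$. It was developed by L.~Erd\H{o}s, B.~Schlein, H.-T.~Yau, J.~Yin and A.~Knowles, see~\cite{ESY}, \cite{EYY}, \cite{EKYY} and the lectures~\cite{BGK}. For sub-Gaussian entries it was sharpened by C.~Cacciapuoti, A.~Maltsev and B.~Schlein~\cite{CMS}.

F.~G\"otze, A.~Naumov and A.~Tikhomirov~\cite{GNT1}, \cite{GNT2} treated identically distributed entries with $\mu_{4+\delta}:=\E|X_{11}|^{4+\delta}<\infty$ for some $\delta>0$. With $\alpha:=2/(4+\delta)$, the main result of~\cite{GNT2}, Theorem~1.1 there, reads
\begin{equation}\label{eq: GNT}
\Pb(\Delta_n^*\ge K)\le\frac{C^p\log^{\frac{2p}{1-2\alpha}}n}{K^pn^p},\qquad K>0,\quad 1\le p\le c\log n,
\end{equation}
where the constants depend on $\delta$ and on the bound assumed for $\mu_{4+\delta}$. Together with D.~Timushev~\cite[Theorem~1.4]{GNTT} they later replaced the exponent $\frac{2p}{1-2\alpha}$ by $2p$, and suggested that it could be lowered to $p$ or further. In~\cite{GNT3} they obtained the order $n^{-1}\log^{12}n$ under $\Cond$. These proofs pass through truncation of the entries, high moments of quadratic forms, a descent in $v$ for the diagonal entries of the resolvent, high moments of the averaged error in the equation $1+zm_n+m_n^2\approx0$, and the stability of this equation near the spectral edges. We prove the following theorem without any of these steps.

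\begin{theorem}\label{th: rate}
Under the conditions $\Cond$ there is a constant $C$, depending only on $\mu_4$, such that
\begin{equation}\label{eq: tail}
\Pb\left(\Delta_n^*>\frac{C(\log n+t)}{n}\right)\le e^{-t}\qquad\text{for all }t\ge0.
\end{equation}
Consequently, for all $p\ge1$ and $K>0$,
\begin{equation}\label{eq: moments}
\Pb(\Delta_n^*\ge K)\le\frac{C^p(\log n+p)^p}{K^pn^p}.
\end{equation}
\end{theorem}

The assumptions of~\cite{GNT2} imply $\Cond$ with $\mu_4=\mu_{4+\delta}^{4/(4+\delta)}$, and $\frac2{1-2\alpha}>2$. Hence~\eqref{eq: moments} contains~\eqref{eq: GNT} for every $\delta>0$. The factor $\log n$ cannot be reduced. Indeed, for entries with sub-exponential tails P.~Bourgade, P.~Lopatto and O.~Zeitouni~\cite[Theorem~1.2]{BLZ} showed that the maximum of $G_{sc}-F_n$ over the bulk of the spectrum is asymptotic in probability to $\frac{\sqrt2}{\pi}n^{-1}\log n$. We know of no earlier upper bound of this order which assumes only finitely many moments.

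As in~\cite{GNT2}, a bound for $\Delta_n^*$ gives the semicircle law on short intervals and locates the eigenvalues. Define $\gamma_j$ by $G_{sc}(\gamma_j)=j/n$, $1\le j<n$.

\begin{corollary}\label{cor: rigidity}
Under the conditions $\Cond$ let $t\ge0$ and $K:=2C(\log n+t)$, with $C$ from Theorem~\ref{th: rate}. With probability at least $1-e^{-t}$ we have
\begin{align*}
\Big|N_I-n\int_Ig_{sc}(\lambda)\,d\lambda\Big|&\le K&&\text{for all intervals }I,\\
|\lambda_j-\gamma_j|&\le2K[\min(j,n-j)]^{-\frac13}n^{-\frac23}&&\text{for all }K\le j\le n-K.
\end{align*}
\end{corollary}

The paper~\cite{GNT2} also contains results on the extreme eigenvalues and on the eigenvectors, under eight moments. These are not considered here.

Theorem~\ref{th: rate} will be derived from a local law in which the Stieltjes transform is accompanied by the argument of the characteristic polynomial. Put
$$
\Theta_n(z):=\int\arg(z-\lambda)\,d(F_n-G_{sc})(\lambda).
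$$

\begin{theorem}\label{th: local}
Under the conditions $\Cond$ there is a constant $A\ge2$, depending only on $\mu_4$, such that for all $z=u+iv$ with $v>0$ and all $0<H\le A^{-1}nv\imag s(z)$
$$
\Pb\left(v^2|m_n(z)-s(z)|^2+\Theta_n(z)^2>\frac{H^2}{n^2}\right)\le n^Ae^{-H/2}.
$$
\end{theorem}

\subsection{Sketch of the proof and related work}
Fix $z$ and write $s=s(z)$. The upper left $k\times k$ block of $\W$ approximately obeys the semicircle law of variance $k/n$. At the point
$$
z_k:=z+\frac{n-k}{n}\,s
$$
the Stieltjes transform of that law equals $s$, whatever the value of $k$. We therefore follow the $k$-th block at the point $z_k$, starting from the empty matrix, for which there is no error. Adding a row and moving from $z_{k-1}$ to $z_k$ have opposite effects to leading order. In the right normalization, the outward drift and the variance of what remains are of order $1/(n-k+1)$, apart from a term quadratic in the current error. The sum of these fractions is the logarithm in~\eqref{eq: tail}. Moreover, one row can change the normalized error only by a bounded amount, however large its entries are. This is why variances suffice for an exponential tail and no truncation is needed.

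The ingredients have well-known sources. The use of characteristics goes back to L.~Pastur~\cite{Pastur}. Together with a stopping time they were applied on local scales to Dyson Brownian motion, for example by J.~Huang and B.~Landon~\cite{HL}. The work closest in spirit to ours is that of P.~von Soosten and S.~Warzel~\cite{vSW}. They embed entries having a regular sub-Gaussian density into continuous martingales and obtain, without a descent in $v$, the weak local law with error $(nv)^{-1/2}$ in the bulk. J.~Henheik and A.~Knowles~\cite{HK} recently used a Bernoulli flow for random graphs; their Appendix~C gives a short proof of the averaged local law for the Gaussian ensembles. Martingales obtained by exposing rows, with increments bounded by means of the Schur complement, are a classical tool on the global scale, see~\cite{BS}. A martingale along the minors is used for the largest eigenvalue in~\cite{BCEHK}. Our smoothing inequality is a form of that of \AA.~Pleijel~\cite{Pleijel}, which was applied to Wigner matrices in~\cite{ES}, and our supermartingale is of the kind used in~\cite{Freedman} and~\cite{Pinelis}. The contribution of this paper is to take the size of the minor as the time of the characteristic flow, so that the bounded increments can be exploited on the local scale. No result of the cited papers is needed in the proofs.

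\subsection{Notations}
We write $\C^+:=\{z:\imag z>0\}$ and use the principal branches of $\log$ and $\arg$. The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on $\mu_4$; in particular, they do not depend on $z$. The Euclidean norm of a vector is $|\cdot|$, and the Hilbert--Schmidt norm of a matrix is $\|\cdot\|_2$. For a complex or vector valued $\xi$ we put $\Var\xi:=\E|\xi-\E\xi|^2$.

For $0\le k\le n$ let $\W_k$ be the upper left $k\times k$ block of $\W$, and let $\mathfrak M_k$ be the $\sigma$-algebra which it generates. The conditional mean and variance given $\mathfrak M_k$ are $\E_k$ and $\Var_k$. For $\zeta\in\C^+$ set
$$
\RR_k(\zeta):=(\W_k-\zeta\I)^{-1},\qquad L_k(\zeta):=\sum_{j=1}^k\log\big(\zeta-\lambda_j(\W_k)\big),
$$
so that $L_k'=-\Tr\RR_k$. Empty sums and traces are zero. We shall use the standard relations
\begin{equation}\label{eq: s}
z+s(z)=-\frac1{s(z)},\qquad 0<\imag s(z)\le|s(z)|<1,\qquad z\in\C^+.
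\end{equation}

\section{Rate of convergence in probability}

We first deduce Theorem~\ref{th: rate} from Theorem~\ref{th: local}. The following version of Pleijel's inequality recovers $F_n(u)$ from a single point above $u$.

\begin{lemma}\label{l: smoothing}
For every $z=u+iv\in\C^+$
$$
|F_n(u)-G_{sc}(u)|\le|\Theta_n(z)|+2v|m_n(z)-s(z)|+2v\imag s(z).
$$
\end{lemma}

\begin{proof}
For $\lambda\in\R$ let $\psi:=\arg(z-\lambda)\in(0,\pi)$. Then $\lambda>u$ if and only if $\psi>\pi/2$, and
$$
\frac v{\lambda-z}=-\sin\psi\cos\psi+i\sin^2\psi.
$$
Furthermore,
$$
\psi-\sin\psi\cos\psi=2\int_0^\psi\sin^2\theta\,d\theta=\pi-2\int_\psi^\pi\sin^2\theta\,d\theta.
$$
We use the first integral if $\psi\le\pi/2$ and the second otherwise. The integrand is then at most $\sin^2\psi$, on an interval of length at most $\pi/2$. Hence
$$
\Big|\arg(z-\lambda)+\re\frac v{\lambda-z}-\pi\one[\lambda>u]\Big|\le\pi\imag\frac v{\lambda-z}.
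$$
Integrating with respect to $F_n$ and to $G_{sc}$ and subtracting, we find
$$
\pi|F_n(u)-G_{sc}(u)|\le|\Theta_n(z)|+v|m_n(z)-s(z)|+\pi v\big(\imag m_n(z)+\imag s(z)\big).
$$
The lemma follows, since $\imag m_n\le\imag s+|m_n-s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: rate}]
Fix $u\in\R$ and $H>0$. The function
$$
v\mapsto v\imag s(u+iv)=\int\frac{v^2\,dG_{sc}(\lambda)}{(\lambda-u)^2+v^2}
$$
increases continuously from $0$ to $1$ on $(0,\infty)$. If $AH<n$, we may thus choose $v$ with $nv\imag s(u+iv)=AH$. Theorem~\ref{th: local} and Lemma~\ref{l: smoothing} give
$$
\Pb\big(n|F_n(u)-G_{sc}(u)|>(3+2A)H\big)\le n^Ae^{-H/2}.
$$
If $AH\ge n$, this holds because the event is empty. By the monotonicity of $F_n$ and $G_{sc}$,
$$
\Delta_n^*\le\frac1n+\max_{1\le j<n}|F_n(\gamma_j)-G_{sc}(\gamma_j)|,
$$
and therefore
$$
\Pb\big(n\Delta_n^*>1+(3+2A)H\big)\le n^{A+1}e^{-H/2}.
$$
The choice $H=2(A+1)\log n+2t$ proves~\eqref{eq: tail}. In other words, $n\Delta_n^*$ is stochastically dominated by $C(\log n+\xi)$, where $\xi$ is a standard exponential variable. Since $\E\xi^p\le p^p$ for $p\ge1$, the inequalities of Minkowski and Markov yield~\eqref{eq: moments}.
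\end{proof}

\section{The local law along the minors}

This section contains the proof of Theorem~\ref{th: local}. Fix $z=u+iv\in\C^+$ and write $s:=s(z)$, $b:=\imag s$. For $0\le k\le n$ put
\begin{equation}\label{eq: path}
z_k:=z+\frac{n-k}n\,s=-\frac1s-\frac kn\,s,\qquad v_k:=\imag z_k=v+\frac{n-k}n\,b.
\end{equation}
The errors at the $k$-th step are
\begin{gather*}
\Lambda_k:=\frac1n\big(\Tr\RR_k(z_k)-ks\big),\qquad Y_k:=nv_k\Lambda_k,\\
Z_k:=\imag\Big(L_k(z_k)-k\log(-1/s)-\frac{k^2s^2}{2n}\Big).
\end{gather*}
We collect them in the bounded random vector $U_k:=(Y_k,Z_k)\in\C\times\R=\R^3$. Clearly $U_0=0$, and by Lemma~\ref{l: potential} in the Appendix
\begin{equation}\label{eq: endpoint}
U_n=\big(nv(m_n(z)-s),\,n\Theta_n(z)\big).
\end{equation}
The next lemma describes one step of this process in terms of
$$
h_k:=\frac1{n-k+1},\qquad q_k:=h_k+|\Lambda_{k-1}|^2,\qquad 1\le k\le n.
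$$

\begin{lemma}\label{l: step}
Let the conditions $\Cond$ hold, let $nv\ge1$ and $1\le k\le n$. On the event $\{|\Lambda_{k-1}|\le b\}$ we have
$$
|\E_{k-1}U_k|\le|U_{k-1}|+Cq_k,\qquad\Var_{k-1}U_k\le Cq_k,\qquad|U_k-\E_{k-1}U_k|\le4.
$$
\end{lemma}

\begin{proof}
We condition on $\W_{k-1}$ throughout, and write $\E,\Var$ for $\E_{k-1},\Var_{k-1}$. Let $h:=h_k$, $q:=q_k$ and $\RR:=\RR_{k-1}(z_k)$. Note that $1/n\le h\le1$. Every remainder denoted by $O(\cdot)$ below is a function of $\W_{k-1}$, and so is not random under the conditioning.

\smallskip
{\it Step 1. Moving the spectral parameter.}
Let $\zeta$ lie on the segment from $z_k$ to $z_{k-1}=z_k+s/n$. For real $\lambda$ we have $|\lambda-\zeta|\ge v_k\ge1/n$, whence $|\lambda-z_{k-1}|\le2|\lambda-\zeta|$. Using $|\Lambda_{k-1}|\le b$ and~\eqref{eq: path} we get
\begin{equation}\label{eq: HS}
\frac{\|\RR_{k-1}(\zeta)\|_2^2}{n^2}\le\frac{4\|\RR_{k-1}(z_{k-1})\|_2^2}{n^2}=\frac{4\imag\Tr\RR_{k-1}(z_{k-1})}{n^2v_{k-1}}\le\frac{8b}{nv_{k-1}}\le8h.
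\end{equation}
Thus $|L_{k-1}''|\le8n^2h$ and $|L_{k-1}'''|\le16n^2h/v_k$ on the segment. Taylor's formula at $z_k$ gives
\begin{align}
L_{k-1}(z_{k-1})&=L_{k-1}(z_k)-\frac sn\Tr\RR+O(h),\label{eq: Taylor L}\\
\Tr\RR_{k-1}(z_{k-1})&=\Tr\RR+O(nh),\label{eq: Taylor 0}\\
\Tr\RR_{k-1}(z_{k-1})&=\Tr\RR+\frac sn\Tr\RR^2+O(h/v_k).\label{eq: Taylor 1}
\end{align}

\smallskip
{\it Step 2. Adding a row.}
Let $\x:=n^{-1/2}(X_{1k},\dots,X_{k-1,k})^T$. By the Schur complement formula,
$$
S(\zeta):=\frac{\det(\zeta\I-\W_k)}{\det(\zeta\I-\W_{k-1})}=\zeta-\frac{X_{kk}}{\sqrt n}+\x^T\RR_{k-1}(\zeta)\x,\qquad\zeta\in\C^+.
$$
Since $\x$ is real, the spectral theorem shows that
\begin{equation}\label{eq: Schwarz}
|S'(\zeta)|=|1+\x^T\RR_{k-1}(\zeta)^2\x|\le1+|\RR_{k-1}(\zeta)\x|^2=\frac{\imag S(\zeta)}{\imag\zeta}.
\end{equation}
In particular $S$ maps $\C^+$ into $\C^+$. We also have $L_k-L_{k-1}=\log S$: both sides are continuous logarithms of $S$, and their imaginary parts tend to $\pi/2$ as $\zeta\to i\infty$. Define
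\begin{align*}
\varepsilon&:=S(z_k)+\frac1s=\x^T\RR\x-\frac{X_{kk}}{\sqrt n}-\frac{ks}n,\\
Q&:=S'(z_k)=1+\x^T\RR^2\x,\\
T&:=\Tr\RR_k(z_k)-\Tr\RR=-\frac{S'(z_k)}{S(z_k)}=\frac{sQ}{1-s\varepsilon}.
\end{align*}
The last line and~\eqref{eq: Schwarz} imply
\begin{equation}\label{eq: T}
T=sQ+s\varepsilon T=sQ+s^2\varepsilon Q+s^2\varepsilon^2T,\qquad v_k|T|\le1.
\end{equation}
Since $\x$ and $X_{kk}$ are independent of each other and of $\W_{k-1}$, Lemma~\ref{l: quadratic} applies. Together with~\eqref{eq: Taylor 0}, \eqref{eq: HS} and $\|\RR^2\|_2\le\|\RR\|_2/v_k$ it gives
\begin{gather}
\E\varepsilon=\frac1n(\Tr\RR-ks)=\Lambda_{k-1}+O(h),\qquad\E Q=1+\frac1n\Tr\RR^2,\label{eq: means}\\
\Var\varepsilon\le Ch,\qquad v_k^2\Var Q\le Ch,\qquad\E|\varepsilon|^2\le Cq.\label{eq: variances}
\end{gather}
Finally, taking expectations in~\eqref{eq: Schwarz} at $\zeta=z_k$ we find
\begin{equation}\label{eq: contraction}
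|s|^2v_k|\E Q|\le|s|^2\imag\Big(-\frac1s+\E\varepsilon\Big)\le b+|\E\varepsilon|.
\end{equation}

\smallskip
{\it Step 3. The component $Y_k$.}
By~\eqref{eq: Taylor 1} and~\eqref{eq: means},
$$
n\Lambda_k=\Tr\RR+T-ks=n\Lambda_{k-1}+T-s\E Q+O(h/v_k),
$$
that is,
\begin{equation}\label{eq: Y}
Y_k=nv_k\Lambda_{k-1}+v_k(T-s\E Q)+O(h).
\end{equation}
The only random term here is $v_kT$, so $|Y_k-\E Y_k|\le2$. The first expansion in~\eqref{eq: T} and the bounds~\eqref{eq: variances} show that
$$
\Var Y_k\le v_k^2\E|T-s\E Q|^2\le2v_k^2\Var Q+2\E|\varepsilon|^2\le Cq.
$$
By the Cauchy--Schwarz inequality, $v_k|\E(\varepsilon Q)-\E\varepsilon\E Q|\le Ch$. Hence the second expansion in~\eqref{eq: T}, followed by~\eqref{eq: contraction} and~\eqref{eq: means}, yields
\begin{align*}
v_k|\E T-s\E Q|&\le|s|^2v_k|\E(\varepsilon Q)|+\E|\varepsilon|^2\\
&\le(b+|\E\varepsilon|)\,|\E\varepsilon|+Cq\le b|\Lambda_{k-1}|+Cq.
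\end{align*}
The term $b|\Lambda_{k-1}|$ is compensated exactly by the decrease of the weight, because $nv_k+b=nv_{k-1}$. Thus~\eqref{eq: Y} gives
$$
|\E Y_k|\le(nv_k+b)|\Lambda_{k-1}|+Cq=|Y_{k-1}|+Cq.
$$

\smallskip
{\it Step 4. The component $Z_k$.}
Let $\phi:=\arg S(z_k)-\arg(-1/s)$. From $L_k-L_{k-1}=\log S$, \eqref{eq: Taylor L} and~\eqref{eq: means} we obtain
$$
Z_k-Z_{k-1}=\phi+\imag\Big(\frac sn\Tr\RR-\frac{2k-1}{2n}s^2\Big)+O(h)=\phi+\imag(s\E\varepsilon)+O(h).
$$
Both arguments in the definition of $\phi$ lie in $(0,\pi)$. It follows that $|Z_k-\E Z_k|\le\pi$ and that $\phi=\arg(1-s\varepsilon)$. For every complex $w\ne1$,
$$
|\arg(1-w)|\le C|w|,\qquad|\arg(1-w)+\imag w|\le C|w|^2;
$$
use the power series of $\log(1-w)$ for $|w|\le1/2$, and $|\arg(1-w)|\le\pi$ otherwise. We take $w=s\varepsilon$ and apply~\eqref{eq: variances} to conclude that
$$
\Var Z_k\le\E\phi^2\le Cq,\qquad|\E Z_k-Z_{k-1}|\le Cq.
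$$

The bounds of Steps 3 and 4 combine to give the lemma, by the triangle inequality in $\R^2$ and $2^2+\pi^2<4^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: local}]
Let $f(y):=\exp\sqrt{1+|y|^2}$, $y\in\R^3$. By Lemma~\ref{l: step} and Lemma~\ref{l: exponential} there is $C_0=C_0(\mu_4)>0$ such that
\begin{equation}\label{eq: one step}
\E_{k-1}f(U_k)\le e^{C_0q_k}f(U_{k-1})\qquad\text{whenever }nv\ge1\text{ and }|\Lambda_{k-1}|\le b.
\end{equation}
Set $A:=3C_0+2$. The assertion is trivial for $H<1$, so let $1\le H\le nvb/A$. In particular $nv\ge1$.

Let $\tau$ be the first $k\le n$ with $|U_k|>H$, and $\tau:=n$ if there is none. For $1\le k\le\tau$ we have $|Y_{k-1}|\le H$, hence
$$
|\Lambda_{k-1}|\le\frac{H}{nv+(n-k+1)b}\le b.
$$
Since $q_k$ and the event $\{k\le\tau\}$ are $\mathfrak M_{k-1}$-measurable, \eqref{eq: one step} shows that
$$
M_k:=f(U_{k\wedge\tau})\exp\Big(-C_0\sum_{j=1}^{k\wedge\tau}q_j\Big),\qquad0\le k\le n,
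$$
is a positive supermartingale, with $M_0=e$. Moreover,
$$
\sum_{k=1}^\tau q_k\le\sum_{j=1}^n\Big(\frac1j+\frac{H^2}{(nv+jb)^2}\Big)\le1+\log n+\frac{H^2}{nvb}\le1+\log n+\frac H{2C_0}.
$$
If $|U_n|>H$, then $|U_\tau|>H$, and so $M_n\ge e^{H/2}(en)^{-C_0}$. By Markov's inequality and $e\le n^2$,
$$
\Pb(|U_n|>H)\le e\,(en)^{C_0}e^{-H/2}\le n^Ae^{-H/2}.
$$
In view of~\eqref{eq: endpoint} this is the required bound.
\end{proof}

\section{Rigidity of eigenvalues}

The passage from $\Delta_n^*$ to individual eigenvalues is the inversion of $G_{sc}$ used in~\cite[Section~3]{GNT2}.

\begin{proof}[Proof of Corollary~\ref{cor: rigidity}]
By~\eqref{eq: tail} we may work on the event $n\Delta_n^*\le K/2$. There the first claim is immediate. Next, $F_n(\lambda_j-)\le j/n\le F_n(\lambda_j)$ implies
$$
|G_{sc}(\lambda_j)-G_{sc}(\gamma_j)|\le\frac K{2n}.
$$
If $r:=\min(j,n-j)\ge K$, then $\min(G_{sc},1-G_{sc})\ge r/(2n)$ between $\lambda_j$ and $\gamma_j$. For $-2\le x\le0$ we have $G_{sc}(x)\le(x+2)g_{sc}(x)\le2\pi^2g_{sc}(x)^3$, and the symmetric bound holds for $1-G_{sc}$ on $[0,2]$. Thus $g_{sc}^3\ge r/(4\pi^2n)$ between $\lambda_j$ and $\gamma_j$, and
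\[
|\lambda_j-\gamma_j|\le\frac K{2n}\Big(\frac{4\pi^2n}r\Big)^{\frac13}\le2Kr^{-\frac13}n^{-\frac23}.\qedhere
\]
\end{proof}

\appendix

\section{Auxiliary lemmas}

We record three standard computations used above.

\begin{lemma}\label{l: potential}
For $z\in\C^+$ and $s=s(z)$,
$$
\int\log(z-\lambda)\,dG_{sc}(\lambda)=\log(-1/s)+\frac{s^2}2.
$$
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq: s} gives $(s^{-2}-1)s'=1$. The derivative of the right side is therefore $(s-s^{-1})s'=-s$, which is also the derivative of the left side. Both sides equal $\log z+o(1)$ as $z\to i\infty$.
\end{proof}

\begin{lemma}\label{l: quadratic}
Let $\xi_1,\dots,\xi_l$ be independent real variables with $\E\xi_j=0$, $\E\xi_j^2=1$ and $\E\xi_j^4\le\mu_4$. Put $\x:=n^{-1/2}(\xi_1,\dots,\xi_l)^T$. For every non-random complex $l\times l$ matrix $\B=\B^T$,
$$
\E\x^T\B\x=\frac1n\Tr\B,\qquad\Var(\x^T\B\x)\le\frac{\mu_4+1}{n^2}\|\B\|_2^2.
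$$
\end{lemma}

\begin{proof}
In the decomposition
$$
n\,\x^T\B\x-\Tr\B=\sum_j\B_{jj}(\xi_j^2-1)+2\sum_{i<j}\B_{ij}\xi_i\xi_j
$$
the summands are centered and pairwise orthogonal. Its second absolute moment is thus at most $(\mu_4-1)\sum_j|\B_{jj}|^2+2\sum_{i\ne j}|\B_{ij}|^2$, and $\mu_4\ge1$.
\end{proof}

\begin{lemma}\label{l: exponential}
Let $f(y):=\exp\sqrt{1+|y|^2}$ on $\R^3$. Suppose that $y\in\R^3$, $r\ge0$ and a random vector $U$ satisfy
$$
|\E U|\le|y|+r,\qquad\Var U\le r,\qquad|U-\E U|\le4.
$$
Then $\E f(U)\le e^{(1+e^4)r}f(y)$.
\end{lemma}

\begin{proof}
The function $\rho:=\log f$ satisfies $|\nabla\rho|\le1$ and $\nabla^2\rho\le\I$. Hence $\nabla^2f\le2f\,\I$, and $f\le e^4f(a)$ within distance $4$ of $a:=\E U$. Taylor's formula at $a$, whose linear term has mean zero, gives
$$
\E f(U)\le f(a)(1+e^4\Var U)\le e^{e^4r}f(a).
$$
Finally, $\rho$ is an increasing $1$-Lipschitz function of the norm, so $f(a)\le e^rf(y)$.
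\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Z.~Bai and J.~W.~Silverstein. \emph{Spectral analysis of large dimensional random matrices}. Second edition, Springer, 2010.

\bibitem{BCEHK} Z.~Bao, G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik and O.~Kolupaiev. Law of fractional logarithm for random matrices. arXiv:2503.18922.

\bibitem{BGK} F.~Benaych-Georges and A.~Knowles. Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055.

\bibitem{BLZ} P.~Bourgade, P.~Lopatto and O.~Zeitouni. Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices. arXiv:2312.13335.

\bibitem{CMS} C.~Cacciapuoti, A.~Maltsev and B.~Schlein. Bounds for the Stieltjes transform and the density of states of Wigner matrices. \emph{Probab. Theory Related Fields} 163 (2015). arXiv:1311.0326.

\bibitem{EKYY} L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin. The local semicircle law for a general class of random matrices. \emph{Electron. J. Probab.} 18 (2013). arXiv:1212.0164.

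\bibitem{ESY} L.~Erd\H{o}s, B.~Schlein and H.-T.~Yau. Local semicircle law and complete delocalization for Wigner random matrices. \emph{Comm. Math. Phys.} 287 (2009). arXiv:0803.0542.

\bibitem{ES} L.~Erd\H{o}s and D.~Schr\"oder. Fluctuations of functions of Wigner matrices. \emph{Electron. Commun. Probab.} 21 (2016).

\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau and J.~Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} 229 (2012). arXiv:1007.4652.

\bibitem{Freedman} D.~A.~Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{GNT1} F.~G\"otze, A.~Naumov and A.~Tikhomirov. Local semicircle law under moment conditions. Part I: The Stieltjes transform. arXiv:1510.07350.

\bibitem{GNT2} F.~G\"otze, A.~Naumov and A.~Tikhomirov. Local semicircle law under moment conditions. Part II: Localization and delocalization. arXiv:1511.00862.

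\bibitem{GNT3} F.~G\"otze, A.~Naumov and A.~Tikhomirov. Local semicircle law under fourth moment condition. arXiv:1904.08723.

\bibitem{GNTT} F.~G\"otze, A.~Naumov, A.~Tikhomirov and D.~Timushev. On the local semicircular law for Wigner ensembles. \emph{Bernoulli} 24 (2018). arXiv:1602.03073.

\bibitem{HK} J.~Henheik and A.~Knowles. Bernoulli flow for Erd\H{o}s--R\'enyi graphs. arXiv:2609.15566.

\bibitem{HL} J.~Huang and B.~Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175 (2019), 209--253.

\bibitem{Pastur} L.~A.~Pastur. On the spectrum of random matrices. \emph{Theoret. and Math. Phys.} 10 (1972), 67--74.

\bibitem{Pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{Pleijel} \AA.~Pleijel. On a theorem by P.~Malliavin. \emph{Israel J. Math.} 1 (1963), 166--168.

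\bibitem{vSW} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019). arXiv:1906.10677.

\bibitem{Wigner} E.~P.~Wigner. On the distribution of the roots of certain symmetric matrices. \emph{Ann. of Math.} 67 (1958), 325--327.

\end{thebibliography}

\end{document}
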